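\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Obstructions to enriched counts]{Obstructions to enriched counts of bitangents and odd theta characteristics}
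\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson--Vogt asked whether the real bitangents to a plane quartic can be given signs with a constant sum, as the real lines on a cubic surface can. They found such signs for quartics avoiding a fixed line. We show that no nonzero constant count exists for all quartics, whatever algebraic rule produces the signs. The same holds for enriched counts over any field of characteristic not $2$, and for odd theta characteristics in every genus $g\geq 3$, although in odd genus at least $2^{g-1}$ of these are always real. We then classify the algebraic signed counts that are deformation invariants of curves with real points: each is identically zero or has no cancellation at all. If quadratic forms of any rank are allowed as weights, constant counts of the $28$ bitangents do exist, but they are all divisible by $32$.
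\end{abstract}

\maketitle

\section{Introduction}
Throughout, $k$ is a field in which $2$ is invertible. A smooth cubic surface over $\bar k$ contains $27$ lines, and a smooth plane quartic has $28$ bitangents. Over $\rr$, at least $3$ of the lines and at least $4$ of the bitangents are real. The first bound is explained by a conservation law: counted with Segre's signs, the real lines always add up to $3$ \cite{FK,OT}. Kass--Wickelgren \cite{KW} lifted this law to the Grothendieck--Witt ring $\GW(k)$, where the count is $15\langle 1\rangle+12\langle -1\rangle$. Their method needs a relatively orientable vector bundle.

Larson--Vogt \cite{LV} asked for a similar law for bitangents, as a test case for problems without a relative orientation. They attached signs to the bitangents using a line at infinity, and proved that the signed count is $4$ if the real quartic avoids that line. They conjectured that it always lies in $\{0,2,4,6,8\}$. The proof of this was completed by Kummer--McKean \cite{KM}; see also \cite{Blomme}. Kummer \cite{Kummer} found a constant signed count of $2$-torsion points on real principally polarized abelian varieties. From it he derived signed counts of odd theta characteristics in every genus, which again involve an auxiliary choice. Blomme--Brugall\'e--Garay \cite{BBG} found a signed count of bitangents in even degree that depends only on the topology of the curve; for quartics all of their signs are positive. Brazelton--Levinson \cite{BL} have recently developed degrees relative to a divisor over general fields.

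These works study particular weights. They leave open whether a better choice gives a true conservation law. Failure of orientability does not decide this. For instance, the roots of a monic separable polynomial $f$ of odd degree, weighted by $1/f'$, have a constant count, although the problem is not relatively orientable. In this paper we determine what \emph{arbitrary} weights can do for bitangents and odd theta characteristics.

The obstruction is already visible for the polynomial $(x^2-u)(x^2-v)$. Give each real root the sign of some rational function of $x,u,v$. For $0<|v|\ll|u|\ll 1$, the function behaves at the roots $\pm\sqrt u$ like a monomial in $\sqrt u$ and $v$. So wherever these two roots are real, they contribute either always $0$ or always $\pm 2$. The same goes for $\pm\sqrt v$. If the count is nonzero in both quadrants where $uv<0$, it is therefore $\pm2$ there, and it is $0$ or $\pm 4$ where $u,v>0$. We will find $g-1$ independent copies of this configuration among the theta characteristics of a maximally degenerate curve of genus $g$.

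\subsection{The weight of a theta characteristic}
Fix $g\geq 3$. A \defi{curve} is smooth, projective, geometrically connected and of genus $g$. The odd theta characteristics of a curve $C$ over $K\supset k$ form a finite \'etale $K$-scheme $\Theta(C)$ of degree $2^{g-1}(2^g-1)$. For a plane quartic this is the scheme of bitangents.

\begin{defin}
A \defi{weight} $w$ on $C$ is a choice of $w_\theta\in K(\theta)^*$ for each closed point $\theta\in\Theta(C)$. Its \defi{enriched count} is
\[\Tr(w)=\sum_{\theta}\Tr_{K(\theta)/K}\langle w_\theta\rangle\in\GW(K).\]
A family of curves $\cC\to B$ over a smooth irreducible $k$-variety is \defi{full} if every non-hyperelliptic curve over every extension $K/k$ is the fiber over some $K$-point of $B$. A \defi{weight on the family} is a weight on its generic fiber.
\end{defin}

Smooth plane quartics form a full family, as do tricanonical curves of any genus. So do pairs consisting of a quartic and a line. A weight on a family is just a rational function of the pair (member of the family, odd theta characteristic). It may have zeros and poles, and it may depend on coordinates. The type defined in \cite{LV} is an example.

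Let $k=\rr$. For general $b\in B(\rr)$, meaning outside a proper Zariski closed subset, a weight on the family gives a \defi{signed count}
\[s_w(b)=\sum_{\theta\in\Theta(\cC_b)(\rr)}\sgn w(\theta).\]
We compare it with the number $N$ of real odd theta characteristics. The \defi{topological type} of a real curve $C$ records the number $n$ of components of $C(\rr)$, and whether $C$ is \defi{dividing}, that is, whether $C(\rr)$ disconnects $C(\cc)$. By \cite[Propositions 3.1, 3.2 and 5.1]{GH}, if $n\geq 1$ then the Jacobian has $2^{g+n-1}$ real $2$-torsion points, and
\begin{equation}\label{GH}
N=\begin{cases}2^{g-1}\cdot 2^{n-1} &\text{if $C$ is not dividing; here $n\le g$,}\\
2^{g-1}(2^{n-1}-1)&\text{if $C$ is dividing; here $n\le g+1$ and $n\equiv g+1 \bmod 2$.}\end{cases}
\end{equation}
If $g$ is odd, then $N\geq 2^{g-1}$ for every real curve, including those with $n=0$.

\subsection{Statement of results}
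A conservation law that holds for general curves over all extensions of $k$ holds in particular for the generic curve. Our first theorem says that any such law is trivial.

\begin{ithm}\label{nogo}
Let $w$ be any weight on a full family over $k$. If $\Tr(w)$ lies in the image of $\GW(k)$, then it is hyperbolic. In particular, the only constant enriched count of the bitangents to a plane quartic is $14\langle1\rangle+14\langle-1\rangle$.
\end{ithm}

Over $\rr$ one can ask for much less, namely a count that is unchanged by deformation. We find all such counts.

\begin{ithm}\label{classify}
Let $w$ be a weight on a full family over $\rr$. Suppose that, for general curves with real points, $s_w$ depends only on the topological type. Then on these curves $s_w$ is one of the five functions
\[0,\qquad \pm N,\qquad \pm(-1)^nN.\]
Each of the five is realized by a weight.
\end{ithm}

\begin{rem}
In odd genus we thus have an enumerative problem with at least $2^{g-1}$ real solutions in every instance, and no constant signed count detects even one of them. By contrast, the $2$-torsion points of the Jacobian have the constant signed count $2^g$ \cite{Kummer}.
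\end{rem}

One can also give up invariance, and ask only for a count confined to a short range, like that of \cite{LV}. To prove that real bitangents exist, such a count should stay positive. This forces its range to be as long as that of the unsigned count.

\begin{ithm}\label{positive}
Let $w$ be a weight on a full family over $\rr$. Suppose $s_w>0$ for general non-dividing curves with $n\in\{1,2\}$. Then $s_w$ takes each of the values $2^{g-1},2^g,\dots,2^{2g-2}$ on a nonempty open subset of $B(\rr)$. For $g=3$ it takes all of the values $4,8,16,28$.
\end{ithm}

Lastly, we allow each theta characteristic to be weighted by a quadratic form of any rank. We write $\W$ for the Witt ring.

\begin{ithm}\label{higher}
Let $C$ be the generic fiber of a full family over $k$, let $K=k(B)$, and choose $\varphi_\theta\in \W(K(\theta))$ for each $\theta\in\Theta(C)$. If $\sum_\theta\Tr_{K(\theta)/K}\varphi_\theta$ is the image of $\beta\in\W(k)$, then
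\[\beta\in 2^{2g-2}\,\W(k),\qquad\text{and}\qquad \beta\in 32\,\W(k)\ \text{ if } g=3.\]
Conversely, if $g$ is odd, then $\beta=2^{g^2+1}\langle 1\rangle$ occurs.
\end{ithm}

We do not determine the exact power of $2$; see Remark \ref{sharp}.

\begin{rem}
Two ingredients have well-known precedents. Testing a signature on all orderings of an iterated Laurent series field is the method of fans of Becker--Br\"ocker \cite{BB}; see \cite{MP} for its use in real algebraic geometry. The odd theta characteristics of a Mumford curve fall into packets of size $2^{g-1}$ by Jensen--Len \cite{JL}. For tropically generic quartics, Cueto--Markwig \cite{CM} and Markwig--Payne--Shaw \cite{MPS} showed that all or none of the bitangents in a packet are rational, and \cite{MPS} computes the Larson--Vogt count packet by packet. Our point is that the way these packets overlap constrains every weight at once.
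\end{rem}

\section{Trace forms over iterated Laurent series}\label{laurent}
This section applies to any enumerative problem. Let $K=k(\!(t_1)\!)\cdots(\!(t_m)\!)$, and identify $G=\ff_2^m$ with the Galois group of $K(\sqrt{t_1},\dots,\sqrt{t_m})/K$. By Springer's theorem \cite[Ch.~VI, \S1]{Lam}, $\W(K)$ is the group ring over $\W(k)$ of the group of monomials modulo squares. Each $h\in G$ therefore gives a ring homomorphism
\[\ev_h\colon \W(K)\to\W(k),\qquad \langle \alpha t^\nu\rangle\mapsto(-1)^{h\cdot\nu}\langle\alpha\rangle\quad(\alpha\in k^*),\]
which is the identity on $\W(k)$. For $k=\rr$, it is the signature at the ordering in which $t_i$ has sign $(-1)^{h_i}$.

\begin{lem}\label{trace}
Let $M$ be the fixed field of a subgroup $A\subset G$, and let $w\in M^*$. There are a character $\chi\colon G\to\{\pm1\}$ and a class $\lambda\in\W(k)$, either zero or of the form $\langle\alpha\rangle$, such that
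\[\ev_h\Tr_{M/K}\langle w\rangle=\begin{cases}[M:K]\,\lambda\,\chi(h)&\text{if } h\in A,\\ 0&\text{if } h\notin A.\end{cases}\]
\end{lem}
\begin{proof}
Write $M=K(\sqrt{u_1},\dots,\sqrt{u_r})$, where the $u_j$ are monomials that are independent modulo squares. The field $K$ is henselian with value group $\zz^m$ and residue field $k$, and $M/K$ is totally ramified. Units of $M$ with residue $1$ are squares. Up to a square, then,
\[w=\alpha t^\nu\prod_{j\in I}\sqrt{u_j}\qquad\text{with }\alpha\in k^*,\ I\subset\{1,\dots,r\}.\]
Suppose $j\in I$, and let $\sigma$ negate $\sqrt{u_j}$ and fix the other square roots. Then $\sigma w=-w$, so the binary form $\Tr_{M/M^\sigma}\langle w\rangle$ has the isotropic vector $1$. It is hyperbolic, and so is its trace to $K$. We take $\lambda=0$.

If $I$ is empty, then $\Tr_{M/K}\langle w\rangle=\langle 2^r\alpha t^\nu\rangle\prod_j\langle 1,u_j\rangle$. The factor $\langle1,u_j\rangle$ evaluates to $2$ if $h$ fixes $\sqrt{u_j}$, and to $0$ otherwise. We take $\lambda=\langle2^r\alpha\rangle$ and $\chi(h)=(-1)^{h\cdot\nu}$.
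\end{proof}

\section{The theta characteristics of a degenerate curve}

In this section we construct a curve to which Lemma \ref{trace} applies, and prove Theorem \ref{nogo}.

Let $S$ be the set of pairs $(i,j)$ with $1\le i\le j\le g$ and $j\in\{i,i+1,g\}$. It has $3g-3$ elements. Let $\cH$ be the space of symmetric $g\times g$ matrices over $\ff_2$ whose entries on or above the diagonal are supported on $S$. For $g=3$ this is the space of all symmetric matrices. Take a variable $t_{ij}$ for each $(i,j)\in S$. Put $t_{ij}=1$ for the other pairs $i<j$, and $t_{ji}=t_{ij}$. A Galois automorphism $\sigma$ then determines $H_\sigma\in\cH$ by
\[\sigma\sqrt{t_{ij}}=(-1)^{(H_\sigma)_{ij}}\sqrt{t_{ij}}.\]
We write $J$ for the Jacobian, and $\omega$ for the Weil pairing on $J[2]$, with values in $\ff_2$.

\begin{lem}\label{curve}
Let $\cC\to B$ be a full family. There are an iterated Laurent series field $K$ over $k$, whose variables include the $t_{ij}$ for $(i,j)\in S$, and a $k$-embedding $k(B)\to K$, such that the resulting curve $C$ over $K$ has the following properties. It has a $K$-point, and there is an exact sequence
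\[0\to\ff_2^g\to J[2]\xrightarrow{\ \pi\ }\ff_2^g\to0\]
such that, for $y$ in the subgroup $\ff_2^g$, $x\in J[2]$ and $\sigma\in\Gal(K^{\mathrm{sep}}/K)$,
\begin{equation}\label{action}
\omega(y,x)=y\cdot\pi(x)\qquad\text{and}\qquad\sigma x=x+H_\sigma\pi(x).
\end{equation}
\end{lem}
\begin{proof}
Let $F$ be the iterated Laurent series field over $k$ in the $3g-3$ variables, in any order. Give $K_0=F(\!(\tau)\!)$ its $\tau$-adic absolute value. Define $2g$ distinct points of $\pp^1(F)$ by
\[p_g=0,\quad q_g=\infty,\quad p_1=1,\quad q_i=t_{ig}\,p_i\ \ (i\le g-1),\quad p_{i+1}=(1-t_{i,i+1})\,q_i\ \ (i\le g-2).\]
Let $\gamma_i\in\mathrm{PGL}_2(K_0)$ have attracting point $p_i$, repelling point $q_i$ and multiplier $t_{ii}\tau^2$. The closed discs of radius $|\tau|$ about the $2g$ points are disjoint, and $\gamma_i$ maps the complement of the open disc about $q_i$ onto the closed disc about $p_i$. So the $\gamma_i$ generate a Schottky group $\Gamma$, which uniformizes a curve $C_0$ of genus $g$ over $K_0$ \cite{Mum72,GvdP}. Any other point of $\pp^1(F)$ gives a $K_0$-point of $C_0$.

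By Manin--Drinfeld \cite{MD} (see also \cite[Ch.~VI]{GvdP}), the Jacobian of $C_0$ is the quotient of $\mathbb G_m^g$ by the columns of the symmetric matrix
\[Q_{ij}=\prod_{\gamma\in\langle\gamma_i\rangle\backslash\Gamma/\langle\gamma_j\rangle}[p_i,q_i;\gamma p_j,\gamma q_j],\qquad [a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)},\]
where the factor with $i=j$ and $\gamma=1$ is replaced by the multiplier of $\gamma_i$. We claim that $Q_{ij}\equiv t_{ij}$ modulo squares.

Represent a nontrivial double coset by a reduced word $\gamma$ that neither begins with $\gamma_i^{\pm1}$ nor ends with $\gamma_j^{\pm1}$. Then $\gamma p_j$ and $\gamma q_j$ lie in the same disc, which is not the disc about $p_i$ or $q_i$. The product of these factors is thus $1$ modulo $\tau$, hence a square. The remaining factor is $t_{ii}\tau^2$ if $i=j$, and $p_i/q_i=t_{ig}^{-1}$ if $i<j=g$. If $i<j<g$, it is
\[\frac{(1-p_j/p_i)(1-q_j/q_i)}{(1-q_j/p_i)(1-p_j/q_i)}.\]
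When $j=i+1$ we have $1-p_j/q_i=t_{i,i+1}$. Every other term in parentheses is a polynomial in the variables with constant term $1$, hence a square in $F$. This proves the claim.

The $2$-torsion of the Jacobian is generated by $\mu_2^g=\ff_2^g$ and square roots of the columns of $Q$. Let $\pi$ kill $\mu_2^g$ and send a square root of the $j$th column to the basis vector $e_j$. The Weil pairing of $\mu_2^g$ with the quotient is the natural duality \cite[Ch.~III, \S7]{FC}. Together with the claim, this gives \eqref{action} for $C_0$.

The image of the Galois group in $\operatorname{Aut}J[2]$ is $\cH\cong\ff_2^{3g-3}$. For a hyperelliptic curve this image embeds in the symmetric group on $2g+2$ letters, whose elementary abelian $2$-subgroups have rank at most $g+1<3g-3$. So $C_0$ is not hyperelliptic, and it is the fiber over some $b\in B(K_0)$.

The completed local ring of $B_{K_0}$ at $b$ is $R=K_0[\![z_1,\dots,z_d]\!]$. It is flat over $B$, so we obtain an embedding of $k(B)$ into $K=K_0(\!(z_1)\!)\cdots(\!(z_d)\!)$. Finite \'etale $R$-schemes and their morphisms come from $K_0$ by base change. Hence $J[2]$ with its pairing is the same for $C$ as for $(C_0)_K$. The rational point lifts by Hensel's lemma.
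\end{proof}

We fix this $C$ and $K$ from now on. Trace forms commute with base change, so a weight on the family and its count can be pulled back to $K$. We regard $\cH$ as the subgroup of the group $G$ of Section \ref{laurent} that fixes the square roots of the remaining variables.

Call $a\in\ff_2^g$ \defi{characteristic} for a symmetric matrix $H$ if $Ha=\diag H$. Call $H$ \defi{alternating} if $\diag H=0$. We have $x\cdot Hx=x\cdot\diag H$ for all $x$. So $\diag H$ is orthogonal to $\ker H$, and lies in the image of $H$. Thus a matrix of corank $c$ has $2^c$ characteristic vectors, and $0$ is among them exactly when the matrix is alternating. Put
\[\cH_a=\{H\in\cH: Ha=\diag H\}.\]
For a set $\Sigma$ of vectors, put $H_\Sigma=\sum_{\ell\in\Sigma}\ell\ell^T$. Then
\begin{equation}\label{rankone}
H_\Sigma a+\diag H_\Sigma=\sum_{\ell\in\Sigma}(\ell\cdot a+1)\,\ell.
\end{equation}
If $\Sigma$ is nonempty and linearly independent, then $H_\Sigma$ is non-alternating of rank $|\Sigma|$, and its characteristic vectors are the $a$ with $\ell\cdot a=1$ for all $\ell\in\Sigma$.

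\begin{lem}\label{packets}
The odd theta characteristics of $C$ fall into Galois-stable packets of size $2^{g-1}$, indexed by the nonzero $a\in\ff_2^g$. The Galois group acts through $\cH$, and each member of the packet $a$ has stabilizer $\cH_a$. If $a_g=1$ or $g=3$, the packet is a single closed point.
\end{lem}
\begin{proof}
By \cite{Mum71}, theta characteristics correspond, Galois-equivariantly, to quadratic forms $\theta\colon J[2]\to\ff_2$ with polarization $\omega$, and parity is the Arf invariant. On the isotropic subgroup $\ff_2^g$, such a form is linear, say $\theta(y)=a\cdot y$. The forms with this restriction are the $\theta+\omega(y,-)$ for $y\in\ff_2^g$, and adding $\omega(y,-)$ changes the Arf invariant by $\theta(y)=a\cdot y$. So half of them are odd if $a\neq0$. If $a=0$, they vanish on a Lagrangian and are even. By \eqref{action}, with $H=H_\sigma$,
\begin{equation}\label{thetaaction}
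\theta(\sigma x)=\theta(x)+a\cdot H\pi(x)+\pi(x)\cdot H\pi(x)=\theta(x)+(Ha+\diag H)\cdot\pi(x).
\end{equation}
This gives the stabilizer. By \eqref{rankone}, the image of $H\mapsto Ha+\diag H$ contains every $\ell$ with $\ell\ell^T\in\cH$ and $\ell\cdot a=0$. If $g=3$, these vectors fill $a^\perp$. If $a_g=1$, they include one of $e_i$ and $e_i+e_g$ for each $i<g$. In both cases $\cH_a$ has index at least $2^{g-1}$, so the packet is one orbit.
\end{proof}

Write $a(\theta)$ for the packet of a closed point $\theta$. By Lemmas \ref{trace} and \ref{packets}, any weight $w$ satisfies
\begin{equation}\label{master}
\ev_H\Tr(w)=\sum_{\theta\,:\,H\in\cH_{a(\theta)}}\deg(\theta)\,f_\theta(H),\qquad f_\theta=\lambda_\theta\chi_\theta,
\end{equation}
for all $H\in\cH$. Here $\chi_\theta$ is a character of $\cH$, and $\lambda_\theta$ is zero or of rank one.

We now single out some matrices. View the vectors with $a_g=1$ as the vertices of a cube of dimension $g-1$. For a vertex $a$ and $i<g$, let $\ell_i(a)=e_i$ if $a_i=1$, and $\ell_i(a)=e_i+e_g$ if $a_i=0$. A face $X$ of the cube is obtained by letting the coordinates in a set $I(X)\subset\{1,\dots,g-1\}$ vary and fixing the others. Choose any $a\in X$ and put
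\[H[X]=e_ge_g^T+\sum_{i<g,\ i\notin I(X)}\ell_i(a)\ell_i(a)^T\in\cH.\]
By \eqref{rankone}, this matrix is non-alternating of corank $\dim X$, and \emph{its characteristic vectors are exactly the vertices of $X$}. Each vertex $a$ corresponds to one closed point $\theta$. Put $\mu_a=f_\theta(H[a])$ and $\epsilon_{a,i}=\chi_\theta(\ell_i(a)\ell_i(a)^T)=\pm1$. Then \eqref{master} becomes
\begin{equation}\label{cube}
\ev_{H[X]}\Tr(w)=2^{g-1}\sum_{a\in X}\mu_a\prod_{i\in I(X)}\epsilon_{a,i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nogo}]
Suppose the Witt class of $\Tr(w)$ comes from $\beta\in\W(k)$. Then the left side of \eqref{cube} equals $\beta$ for every face. The vertices give $\beta=2^{g-1}\mu_a$ for all $a$. An edge $\{a,a'\}$ in direction $i$ then gives
\[\beta=(\epsilon_{a,i}+\epsilon_{a',i})\,\beta.\]
So $\beta$ is killed by $1$ or by $3$. A Witt ring has no odd torsion \cite[Ch.~VIII, \S3]{Lam}, and hence $\beta=0$.
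\end{proof}

For the other theorems we need a description of the $3\times3$ case. For nonzero $a\in\ff_2^3$, let $P_a=\{\ell\in\ff_2^3:\ell\cdot a=1\}$. Any three of its four elements form a basis, and all four add up to zero. Equation \eqref{rankone} therefore gives the following.

\begin{lem}\label{three}
Let $\Sigma\subset P_a$. The nonzero characteristic vectors of $H_\Sigma$ are the $a'$ with $\Sigma\subset P_{a'}$. If $1\le|\Sigma|\le3$, then $H_\Sigma$ is non-alternating of corank $3-|\Sigma|$. If $\Sigma=P_a$, it is alternating of corank $1$. \qed
\end{lem}

\begin{rem}
Every symmetric $3\times 3$ matrix over $\ff_2$ is $H_\Sigma$ for a subset $\Sigma$ of the Fano plane, unique up to complement. By \eqref{rankone}, a nonzero $a$ is characteristic when the line $a^\perp$ lies in $\Sigma$ or in its complement. So the seven packets of four bitangents are the seven lines, and a packet is real when its line is monochromatic. On this curve, real bitangents exist because the Fano plane cannot be $2$-colored without a monochromatic line.
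\end{rem}

\section{Signed counts over $\rr$}

Let $k=\rr$, and fix a weight $w$ on the family. For $H\in\cH$, say that $\theta$ is \defi{real at $H$} if $H\in\cH_{a(\theta)}$. Let $N(H)$ be the total degree of the points that are real at $H$, and let $s(H)=\ev_H\Tr(w)\in\zz$. Each $f_\theta$ in \eqref{master} is now zero or plus or minus a character. Hence, for $\epsilon=\pm1$,
\begin{equation}\label{extreme}
s(H)=\epsilon N(H)\quad\Longleftrightarrow\quad f_\theta(H)=\epsilon\ \text{ for every $\theta$ that is real at $H$}.
\end{equation}
The next lemma turns these numbers into signed counts on real curves.

\begin{lem}\label{transfer}
Let $H\in\cH$ have corank $c$, and let $U\subset B$ be dense and Zariski open. There is a nonempty open subset of $U(\rr)$ on which $s_w=s(H)$ and $N=N(H)$, the curves have $n=c+1$ real components, and they are dividing if and only if $H$ is alternating.
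\end{lem}
\begin{proof}
Shrink $U$ so that $w$ is a unit above it. Let $R$ be the real closure of $K$ at the ordering given by $H$. Its nontrivial Galois automorphism $\sigma$ has $H_\sigma=H$. The curve $C_R$ lies over a point of $U(R)$ and has an $R$-point. By \eqref{action}, its Jacobian has $2^{g+c}$ rational $2$-torsion points. It has $N(H)$ rational odd theta characteristics, and the signs of $w$ at these add up to $s(H)$. All of these conditions are semialgebraic over $\rr$. By the Tarski--Seidenberg principle they hold at a point of $U(\rr)$, and hence in a neighborhood of it. By Lemma \ref{packets}, $N(H)$ is $2^{g-1}(2^c-1)$ if $H$ is alternating and $2^{g-1+c}$ otherwise. The number of real $2$-torsion points and \eqref{GH} now determine the topological type.
\end{proof}

\subsection{Positive counts}
\begin{proof}[Proof of Theorem \ref{positive}]
By Lemma \ref{transfer}, $s(H)>0$ for all non-alternating $H$ of corank at most $1$. In \eqref{cube}, the vertices give $\mu_a=1$ for all $a$. The edges then give $\epsilon_{a,i}+\epsilon_{a',i}>0$, so every $\epsilon_{a,i}$ is $1$. Hence $s(H[X])=2^{g-1+\dim X}$ for every face $X$, and Lemma \ref{transfer} gives the first claim.

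Let $g=3$, and let $\theta$ be the closed point in the packet $a$. By Lemma \ref{three}, the same reasoning gives $f_\theta(H_\Sigma)=1$ for all $\Sigma\subset P_a$ of size $3$ or $2$. So $\chi_\theta(\ell\ell^T)=1$ for all $\ell\in P_a$, and therefore $f_\theta(0)=1$. Summing over the seven packets gives $s(0)=28$.
\end{proof}

\subsection{Deformation invariant counts}
We now assume the hypothesis of Theorem \ref{classify}. By Lemma \ref{transfer}, $s(H)$ depends only on the corank of $H$ and on whether $H$ is alternating. For $0\le c\le g$ with $c\equiv g \bmod 2$, let $D_c\in\cH$ be the block diagonal matrix with a zero block of size $c$ followed by blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The matrices $H[X]$ and $D_c$ represent every type in \eqref{GH}, so it suffices to determine $s$ on $\cH$.

Let $s_0$ be the value of $s$ on invertible non-alternating matrices. By \eqref{cube} at a vertex, $s_0\in\{0,\pm2^{g-1}\}$.

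\begin{lem}\label{zero}
If $s_0=0$, then $s=0$.
\end{lem}
\begin{proof}
All the $\mu_a$ vanish, so \eqref{cube} shows that $s$ vanishes on non-alternating matrices. Suppose $s(D_c)\neq0$, with $c$ minimal. Then $c\geq1$, because $N(D_0)=0$. Let $V\subset\cH$ consist of the matrices supported on the diagonal and on the entries $(i,i+1)$ and $(i+1,i)$ with $i<c$. It has dimension $g+c-1$. Every element of $D_c+V$ other than $D_c$ is non-alternating or has smaller corank. Hence
\[s(D_c)=\sum_{H\in D_c+V}s(H).\]
Since $s$ is the signature of a form over $K$, it is an integer combination of characters. The sum is therefore divisible by $|V|=2^{g+c-1}$. This contradicts $0<|s(D_c)|\le N(D_c)=2^{g-1}(2^c-1)$.
\end{proof}

\begin{lem}\label{small}
If $s_0=2^{g-1}$, there is a sign $\delta=\pm1$ such that $s(H)=\delta^cN(H)$ whenever $H$ has corank $c\le1$.
\end{lem}
\begin{proof}
The case $c=0$ holds by assumption, since $N(H)=0$ for invertible alternating $H$. Choose an invertible symmetric tridiagonal matrix $E$ of size $g-3$, alternating if $g$ is odd. Let $v$ be its characteristic vector. For every symmetric $3\times3$ matrix $H'$, the block sum $E\oplus H'$ lies in $\cH$. Its characteristic vectors are the $(v,a)$ with $a$ characteristic for $H'$.

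Let $a\in\ff_2^3$ be nonzero, and let $\theta$ be a closed point in the packet $(v,a)$. By \eqref{extreme}, $f_\theta(E\oplus H_\Sigma)=1$ for the four subsets $\Sigma\subset P_a$ of size $3$. Put $\delta_\theta=f_\theta(E\oplus H_{P_a})=\pm1$. Then $\chi_\theta(0\oplus\ell\ell^T)=\delta_\theta$ for every $\ell\in P_a$. Consequently $f_\theta(E\oplus H_\Sigma)=\delta_\theta$ for every $\Sigma\subset P_a$ of size $2$.

Let $x(a)=\sum\deg(\theta)\,\delta_\theta$, summed over the packet $(v,a)$. Let $s_1$ be the value of $s$ on non-alternating matrices of corank $1$. For distinct nonzero $a$ and $a'$, the set $\Sigma=P_a\cap P_{a'}$ has two elements, and the characteristic vectors of $H_\Sigma$ are $a$ and $a'$. Thus
\[s_1=x(a)+x(a').\]
As this holds for all pairs among seven vectors, $x(a)=s_1/2$ for every $a$. If $a_3=1$, the packet is a single closed point, so $x(a)=2^{g-1}\delta$ for a sign $\delta$. Hence $s_1=2^g\delta$, as required.

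Alternating matrices of corank $1$ exist only when $g$ is odd. In that case $v=0$, and $E\oplus H_{P_a}$ is such a matrix. Its only nonzero characteristic vector is $(0,a)$, so $s=x(a)=2^{g-1}\delta$ there, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
By Lemma \ref{zero}, and after replacing $w$ by $-w$ if necessary, we may assume $s_0=2^{g-1}$. We show that $s(H)=\delta^cN(H)$ for all $H$ of corank $c$, by induction on $c$. By Lemma \ref{transfer}, this gives $s_w=\delta^{n-1}N$.

By Lemma \ref{small} we may assume $c\geq2$. We may also take $H$ to be some $H[X]$ or $D_c$. Let $\theta$ be real at $H$, and put $a=a(\theta)$. We claim that there are vectors $\ell,\ell'$ such that $L=\ell\ell^T$ and $L'=\ell'\ell'^T$ lie in $\cH_a$, and such that $\ell,\ell'$ define independent linear forms on $\ker H$.
\begin{itemize}
\item If $H=H[X]$, then $\ker H$ is spanned by the $e_i$ with $i\in I(X)$. Take $\ell_i(a)$ and $\ell_j(a)$ for distinct $i,j\in I(X)$.
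\item If $H=D_c$, then $\ker H$ is spanned by $e_1,\dots,e_c$ and contains $a\ne0$. Choose $i$ with $a_i=1$, and $j=i\pm1$ with $1\le j\le c$. Take $\ell=e_i$, and let $\ell'$ be whichever of $e_j$ and $e_i+e_j$ has $\ell'\cdot a=1$.
\end{itemize}
If $\ell$ is nonzero on $\ker H$, then $\ell$ is not in the image of $H$, and so $\ker(H+\ell\ell^T)=\ker H\cap\ell^\perp$. Hence $H+L$, $H+L'$ and $H+L+L'$ have coranks $c-1$, $c-1$ and $c-2$. The point $\theta$ is real at all three. By induction and \eqref{extreme}, $f_\theta$ takes the values $\delta^{c-1}$, $\delta^{c-1}$ and $\delta^{c-2}$ there. Since $f_\theta$ is plus or minus a character,
\[f_\theta(H)=f_\theta(H+L)\,f_\theta(H+L')\,f_\theta(H+L+L')=\delta^c.\]
This completes the induction.

It remains to realize the five functions. The weights $\pm1$ give $\pm N$. For $0$, write the algebra of odd theta characteristics of the generic fiber as $\rr(B)[x]/(p)$ and take $w=p'(x)$. The degree of $p$ is even, and the sign of $p'$ alternates along the real roots.

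Finally, let $\theta$ be a closed point over $\rr(B)$. The Galois group of its residue field acts on $J[2]$ through the orthogonal group of the quadratic form $\theta$. On that group, the Dickson invariant $\sigma\mapsto\operatorname{rank}(\sigma-1)\bmod 2$ is a homomorphism \cite[Ch.~11]{Taylor}. It defines a square class $w_\theta$. For a real curve with $n\geq1$ components, complex conjugation fixes a subspace of $J[2]$ of dimension $g+n-1$. So $w$ has sign $(-1)^{g+1-n}$ at every real odd theta characteristic, and the weights $\pm w$ give the last two functions.
\end{proof}

\section{Weights of higher rank}

Every Witt class is a sum of forms of rank one. So \eqref{master} and \eqref{cube} hold for the weights $\varphi_\theta$ of Theorem \ref{higher}, with the term of each $\theta$ replaced by a finite sum of such terms. This will give the divisibility. For the converse we use the following lemma.

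\begin{lem}\label{exist}
Let $g$ be odd, and let $Y$ be any curve over a field $F\supset k$. Let $T_F\subset\W(F)$ be the ideal of all sums $\sum_{\theta\in\Theta(Y)}\Tr_{F(\theta)/F}\varphi_\theta$. Then $2^{g^2+1}\in T_F$.
\end{lem}
\begin{proof}
Let $J$ be the Jacobian of $Y$. First we show that every symplectic involution $\sigma$ of $J[2]$ fixes an odd quadratic form. The image of $\sigma-1$ is contained in its orthogonal complement $\ker(\sigma-1)$. Choosing a Lagrangian between the two puts $\sigma$ in the form \eqref{action} for some symmetric matrix $H$. As $g$ is odd, $H$ is non-alternating or singular. So it has a nonzero characteristic vector, and \eqref{thetaaction} gives a fixed odd form.

For a finite separable extension $F'/F$ we have $\Tr_{F'/F}T_{F'}\subset T_F$. If the degree is odd, some rank one form over $F'$ has trace $1\in\W(F)$ \cite[Ch.~VII, \S2]{Lam}, so every integer in $T_{F'}$ lies in $T_F$. We may therefore assume that
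\[\Delta=\Gal\bigl(F(J[2],\sqrt{-1})/F\bigr)\subset\mathrm{Sp}_{2g}(\ff_2)\times\zz/2\]
is a $2$-group. Its order then divides $2^{g^2+1}$. We show by induction on $|\Delta|$ that $|\Delta|\in T_F$.

If $|\Delta|\le2$, some odd theta characteristic is rational, so $1\in T_F$. Suppose $|\Delta|\geq4$. If $-1$ is a square in $F$, then $2=0$ in $\W(F)$. If it is not and $\Delta$ is cyclic, then $F(\sqrt{-1})$ lies in a cyclic quartic extension. In that case $-1$ is a sum of two squares, and $4=0$ in $\W(F)$. In the remaining case there is $d\in F^*$ such that $F(\sqrt d)$ and $F(\sqrt{-d})$ are both quadratic subextensions. Apply the inductive hypothesis to each and take traces. This shows that $T_F$ contains
\[\tfrac12|\Delta|\bigl(\langle2,2d\rangle+\langle2,-2d\rangle\bigr)=\tfrac12|\Delta|\,\langle2,2\rangle=|\Delta|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
The converse is Lemma \ref{exist}. For the divisibility, multiply \eqref{cube} by $(-1)^{\dim X}$ and sum over all faces of the cube. The left side gives $\beta$, because the cube has Euler characteristic $1$. Grouping the right side by vertices, we obtain a sum of terms
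\[2^{g-1}\mu_a\prod_{i=1}^{g-1}(1-\epsilon_{a,i}).\]
Each factor of the product is $0$ or $2$, so $\beta\in2^{2g-2}\W(k)$.

Now let $g=3$. Consider the sets $\Sigma$ that contain $e_3$ and are contained in some $P_a$. There are $1$, $6$, $12$ and $4$ of them of sizes $1$, $2$, $3$ and $4$. Evaluate \eqref{master} at $H_\Sigma$, multiply by $(-1)^{|\Sigma|-1}$, and sum. The left side gives $(1-6+12-4)\beta=3\beta$. By Lemmas \ref{packets} and \ref{three}, the right side is a sum of terms
\[4\,\lambda\,\chi(e_3e_3^T)\prod_{\ell\in P_a\smallsetminus\{e_3\}}\bigl(1-\chi(\ell\ell^T)\bigr)\qquad(a_3=1),\]
each of which lies in $32\W(k)$. We already know that $\beta\in16\W(k)$. Hence $\beta=3\beta-2\beta\in32\W(k)$.
\end{proof}

\begin{rem}\label{sharp}
Let $k=\rr$ and let $g$ be odd, and ask only that the signature of the count be constant. The proof above still gives the divisibility, and the constant $2^{3g-3}$ is attained. Indeed, every ordering of $\rr(M_g)$ extends to the field of an odd theta characteristic of the generic curve. The map on spaces of orderings is a surjective local homeomorphism of profinite spaces, so it has a section with open and closed image $Z$. A real function field of dimension $3g-3$ has stability index $3g-3$ \cite{Brocker}, so $2^{3g-3}$ times the indicator function of $Z$ is the signature of a form. The trace of this form has constant signature $2^{3g-3}$. For bitangents, the least positive constant obtainable in this sense is therefore $32$ or $64$.
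\end{rem}

\end{document}
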